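\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\GG}{\mathbf{\Gamma}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\elaw}{\stackrel{(d)}{=}}
\DeclareMathOperator{\Ci}{Ci}

\begin{document}

\title{Self-decomposability of generalized $\alpha$-Cauchy distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Yano, Yano and Yor, Wang and Yin showed that the density proportional to $(1+|x|^\alpha)^{-1}$ is self-decomposable only for $\alpha=2$. We classify all densities on the line proportional to $|x|^{-\delta}(1+|x|^\alpha)^{-\beta}$. Such a law is self-decomposable if and only if either $\alpha\le\delta$, or $\delta=0$ and $\alpha\in(0,1]\cup\{2\}$. In all other cases it is not even semi-selfdecomposable. The same classification holds on $\RR^d$ whenever $\delta\le1$. The main step is a general obstruction: for $1<\alpha<2$ and $h$ completely monotone, a density $f(x)=h(|x|^\alpha)$ with $f(x)=f(0)-b|x|^\alpha+o(|x|^2)$ at the origin is never semi-selfdecomposable. This becomes false if $o(|x|^2)$ is replaced by $O(|x|^2)$.
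\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random vector in $\RR^d$, and consider for $c\in(0,1)$ a decomposition
\begin{equation}\label{eq dec}
X\elaw cX'+X_c,
\end{equation}
in which $X'\elaw X$ and the two summands are independent. If one exists for each $c$, then $X$ is \emph{self-decomposable}. If one exists for some $c$, with $X_c$ infinitely divisible, then $X$ is \emph{semi-selfdecomposable} \cite{MN98}. The first property implies the second, and the second implies infinite divisibility; see \cite[Section 15]{Sat99}. A rich source of self-decomposable laws on the half-line is the class of generalized gamma convolutions (GGC), the weak limits of sums of independent gamma variables \cite{Bon92}.

The $\alpha$-Cauchy variable $\cC_\alpha$, $\alpha>1$, has density proportional to $(1+|x|^\alpha)^{-1}$ on $\RR$. It arose in the work of Yano, Yano and Yor on hitting times of stable processes, and they asked whether it is self-decomposable or infinitely divisible \cite[Remark 2.9]{YYY09}. Wang \cite{Wan26} showed that it is infinitely divisible exactly for $\alpha\le2$. Wang and Yin \cite{WY26} then showed that it is self-decomposable exactly for $\alpha=2$.

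We study the question for the family of densities
\begin{equation}\label{eq density}
f(x)=\frac{C_0}{|x|^{\delta}\,(1+|x|^\alpha)^{\beta}},\quad x\in\RR^d,
\qquad \alpha>0,\quad \delta<d,\quad \alpha\beta>d-\delta,
\end{equation}
where $C_0$ is the normalizing constant. For $\delta=0$ these are the generalized Cauchy densities, and $\cC_\alpha$ corresponds to $d=\beta=1$, $\delta=0$. The case $\delta=0$, $\alpha=2$ gives the Student laws, whose self-decomposability is classical \cite{Gro76,Hal79}. The generalized Gaussian laws, which are limits as $\beta\to\infty$, are studied in \cite{DBPS18}.

\begin{theorem}\label{thm main}
Let $X$ have the density \eqref{eq density}. Assume that $\min(\alpha,\delta)\le1$, which is automatic if $d=1$ or $\delta=0$. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is semi-selfdecomposable.
\item[(ii)] $X$ is self-decomposable.
\item[(iii)] $X\elaw\sqrt V\,N$, where $V$ is a GGC and $N$ is an independent standard Gaussian vector.
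\item[(iv)] Either $\alpha\le\delta$, or $\delta=0$ and $\alpha\in(0,1]\cup\{2\}$.
\end{itemize}
\end{theorem}

In particular, in every dimension and for every $\beta>d/\alpha$, the density $C_0(1+|x|^\alpha)^{-\beta}$ is self-decomposable if and only if $\alpha\le1$ or $\alpha=2$. The remaining range $1<\alpha$, $1<\delta<d$ exists only for $d\ge2$. There we show that $X$ is not semi-selfdecomposable if $\delta<\alpha$. If $1<\alpha\le\delta$, the answer depends on $\beta$ (Remark \ref{rem range}), and we do not determine it.

Write $\GG_s$ for a gamma variable of shape $s$ and $\BB_{s,t}$ for a beta variable, with $\BB_{s,0}=1$. Factors in products and quotients of random variables are always independent. On the line, Theorem \ref{thm main} has the following consequences. The second one strengthens \cite[Corollary 1.2]{WY26}.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Let $s,t,p>0$ and let $\xi$ be uniform on $\{-1,1\}$. Then $\xi\,(\GG_s/\GG_t)^p$ is self-decomposable if and only if $p\ge s+1$, or $p=s\ge1$, or $p=s=1/2$.
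\item[(ii)] For $1<\alpha<2$, the time at which a symmetric $\alpha$-stable process started at zero first hits a given nonzero point is not semi-selfdecomposable.
\end{itemize}
\end{corollary}

The hardest case of Theorem \ref{thm main} is $\delta=0$, $1<\alpha<2$. The proof in \cite{WY26} uses an explicit Laplace representation of the characteristic function that is specific to $d=\beta=1$. We replace it by a general result.

\begin{theorem}\label{thm general}
Let $1<\alpha<2$. Let $X$ have density $f(x)=h(|x|^\alpha)$ on $\RR^d$, where $h$ is continuous on $[0,\infty)$ and completely monotone. Suppose that for some real $b$,
\begin{equation}\label{eq local}
f(x)=f(0)-b|x|^\alpha+o(|x|^2),\qquad x\to0 .
\end{equation}
Then $X$ is not semi-selfdecomposable.
\end{theorem}

Since $2\alpha>2$, condition \eqref{eq local} holds as soon as $h''(0+)<\infty$. We show in Section \ref{sec sharp} that, for every $d$ and every $\alpha\in(1,2)$, the theorem fails with $O(|x|^2)$ in place of $o(|x|^2)$. We also show there that complete monotonicity cannot simply be omitted.

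Theorem \ref{thm general} rests on the following necessary condition. For $d=1$, $g=1$ and self-decomposable $X$, it is an integrated form of the criterion in \cite[Theorem 1.3(ii)]{WY26}.

\begin{proposition}\label{prop criterion}
Let $X$ be semi-selfdecomposable on $\RR^d$, with characteristic function
\[
\phi(z)=K|z|^{-L}Q(|z|),\qquad z\ne0,
\]
where $K,L>0$, $Q$ is real, and $Q(r)\to1$ as $r\to\infty$. Then $Q>0$, and
\begin{equation}\label{eq criterion}
\int_0^\infty \log Q(r)\;g(r^2)\,r^{d-1}\,dr\le0
\end{equation}
for every completely monotone $g$ for which the integral converges absolutely.
\end{proposition}

To contradict \eqref{eq criterion} we need two facts about stable densities. Put $\tau(r)=\min(1,r^{-\alpha})$. The notation $u\asymp v$ means that $u/v$ lies between two positive constants, and $C$ denotes a positive constant that may change from line to line.

\begin{lemma}\label{lem stable}
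Let $1<\alpha<2$, and let $p_\alpha$ be the density on $\RR^d$ with Fourier transform $e^{-|x|^\alpha}$. There is a constant $k>0$ such that $p_\alpha(z)=k|z|^{-d-\alpha}q(|z|)$, where $q$ is positive and continuous and has the following properties.
\begin{itemize}
\item[(i)] For $r,v>0$,
\[
|q(r)-1|\le C\tau(r)\qquad\text{and}\qquad \int_0^v(1-q(r))\,r^{1-\alpha}\,dr\asymp v^{2-\alpha}\tau(v).
\]
\item[(ii)] If $d=1$, then $\log q$ is integrable on $(0,\infty)$ and $\int_0^\infty\log q(r)\,dr>0$.
\end{itemize}
\end{lemma}

The idea of bounding such a logarithmic integral by Jensen's inequality comes from \cite{WY26}. The new point in (ii) is that the corresponding integral for the \emph{free} stable density can be put in a visibly positive form. The positive half of Theorem \ref{thm main} follows the method of Bosch and Simon \cite{BS16}; for $\delta=0$ it can also be deduced quickly from their main theorem.

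Section \ref{sec criterion} contains the proof of Proposition \ref{prop criterion}. Theorems \ref{thm general} and \ref{thm main} are proved in Sections \ref{sec general} and \ref{sec main}. Section \ref{sec lemma} is devoted to Lemma \ref{lem stable}, and Section \ref{sec cor} to Corollary \ref{cor}.

\section{Proof of Proposition \ref{prop criterion}}\label{sec criterion}

The function $\phi$ is real, and it has no zero because $X$ is infinitely divisible. Hence $\phi>0$ and $Q>0$. Since $\phi$ is continuous and $Q(\infty)=1$,
\begin{equation}\label{eq logQ}
|\log Q(r)|\le C\bigl(1+\log^+(1/r)\bigr),\qquad r>0.
\end{equation}
Choose $c$ such that \eqref{eq dec} holds with $X_c$ infinitely divisible. The characteristic function of $X_c$ is $\phi(z)/\phi(cz)>0$. By the L\'evy--Khintchine formula,
\[
\psi(z):=-\log\frac{\phi(z)}{\phi(cz)}=\frac12\langle z,\Sigma z\rangle+\int\bigl(1-\cos\langle z,x\rangle\bigr)\,\nu(dx)
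\]
for a nonnegative definite matrix $\Sigma$ and a L\'evy measure $\nu$. The function $\psi$ is continuous and tends to $L\log(1/c)$ at infinity. If $N$ is a standard Gaussian vector, then
\[
\EE\,\psi(\sigma N)=\frac{\sigma^2}2\operatorname{tr}\Sigma+\int\bigl(1-e^{-\sigma^2|x|^2/2}\bigr)\,\nu(dx)
\]
is nondecreasing in $\sigma>0$. By bounded convergence it tends to $L\log(1/c)$ as $\sigma\to\infty$. So $F(\sigma):=\EE\log Q(\sigma|N|)$ satisfies
\[
F(\sigma)-F(c\sigma)=L\log(1/c)-\EE\,\psi(\sigma N)\ge0 .
\]
By \eqref{eq logQ} and dominated convergence, $F(\infty)=0$. Therefore $F(\sigma)\le\lim_nF(c^{-n}\sigma)=0$ for all $\sigma>0$. In polar coordinates this is \eqref{eq criterion} for $g(u)=e^{-tu}$, with $t=1/(2\sigma^2)$.

For general $g$ and $\eps>0$, Bernstein's theorem shows that $e^{-\eps u}g(u)$ is a positive mixture of the functions $e^{-tu}$, $t\ge\eps$. It therefore satisfies \eqref{eq criterion}, by Fubini's theorem. We conclude by dominated convergence as $\eps\downarrow0$. \qed

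\section{Proof of Theorem \ref{thm general}}\label{sec general}

By Bernstein's theorem,
\[
f(x)=\int e^{-(w|x|)^\alpha}M(dw)
\]
for a finite measure $M$ on $[0,\infty)$. It has no atom at $0$ because $f$ is integrable. Monotone convergence and \eqref{eq local} give
\[
b=\lim_{x\to0}\frac{f(0)-f(x)}{|x|^{\alpha}}=\int w^\alpha M(dw)\in(0,\infty).
\]
Let $W$ have law $b^{-1}w^\alpha M(dw)$, and set
\[
T(r)=\EE\,\tau(r/W).
\]
This function is positive, continuous and nonincreasing. Since $e^{-y}-1+y\asymp y\min(1,y)$ for $y>0$,
\begin{equation}\label{eq remainder}
f(x)-f(0)+b|x|^\alpha\asymp|x|^\alpha\,T(1/|x|).
\end{equation}
Thus \eqref{eq local} says that
\begin{equation}\label{eq T}
\lim_{r\to\infty}r^{2-\alpha}T(r)=0 .
\end{equation}
The characteristic function of $X$ is
\[
\phi(z)=(2\pi)^d\int w^{-d}p_\alpha(z/w)\,M(dw)=K|z|^{-d-\alpha}Q(|z|),\qquad Q(r):=\EE\,q(r/W),
\]
with $K=(2\pi)^dkb$. Lemma \ref{lem stable}(i) and Fubini's theorem give
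\begin{equation}\label{eq Q}
|Q(r)-1|\le CT(r),\qquad \Lambda(v):=\int_0^v(1-Q(r))\,r^{1-\alpha}\,dr\asymp v^{2-\alpha}T(v).
\end{equation}
In particular $Q(\infty)=1$. Suppose now that $X$ is semi-selfdecomposable. Then \eqref{eq criterion} and \eqref{eq logQ} hold, and we derive a contradiction in each of two cases.

\subsection{The case $d=1$ and $\EE W<\infty$}
Here $\int_0^\infty T=\EE W\int_0^\infty\tau<\infty$. So $\log Q$ is integrable, by \eqref{eq logQ} and \eqref{eq Q}. Jensen's inequality, Fubini's theorem and Lemma \ref{lem stable}(ii) yield
\[
\int_0^\infty\log Q(r)\,dr\ge\int_0^\infty\EE\log q(r/W)\,dr=\EE W\int_0^\infty\log q(r)\,dr>0 .
\]
This contradicts \eqref{eq criterion} with $g=1$.

\subsection{The case $d\ge2$ or $\EE W=\infty$}
Let $j=0$ if $d=1$, and $j=1$ if $d\ge2$. Then
\[
I(R):=\int_0^Rr^jT(r)\,dr\longrightarrow\infty,\qquad R\to\infty .
\]
For $j=0$ this follows from $T(r)\ge\PP(W>r)$. For $j=1$ it follows from $T(r)\ge T(1)r^{-\alpha}$, $r\ge1$.

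Put $\kappa=j+\alpha-1>0$ and $\omega_R(r)=r^j(1+r^2/R^2)^{-\kappa/2}$ for $R\ge1$. For $\eps>0$, the function
\[
g(u)=u^{-(d-1-j)/2}(1+u/R^2)^{-\kappa/2}e^{-\eps u}
\]
is completely monotone. With $D=Q-1-\log Q\ge0$, inequality \eqref{eq criterion} therefore implies
\begin{equation}\label{eq compare}
\int_0^\infty(Q(r)-1)\,\omega_R(r)\,e^{-\eps r^2}dr\le\int_0^\infty D(r)\,\omega_R(r)\,dr .
\end{equation}
All constants below are independent of $R$ and $\eps$.

Consider first the left side. The function $\eta(r)=r^{\alpha-1}\omega_R(r)$ increases from $0$ to $R^\kappa$, and
\[
\eta'(r)=\kappa r^{\kappa-1}(1+r^2/R^2)^{-\kappa/2-1}.
\]
Since $(Q-1)\omega_R=-\Lambda'\eta$, integration by parts turns the left side of \eqref{eq compare} into
\[
\int_0^\infty\Lambda(r)\eta'(r)e^{-\eps r^2}dr-\int_0^\infty\Lambda(r)\eta(r)\,2\eps re^{-\eps r^2}dr .
\]
By \eqref{eq T} and \eqref{eq Q}, $\Lambda\eta$ is bounded and vanishes at infinity. So the second integral tends to $0$ as $\eps\downarrow0$. The first integrand is positive, and $\Lambda(r)\eta'(r)\asymp r^jT(r)$ on $(0,R]$. Letting $\eps\downarrow0$, we obtain
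\begin{equation}\label{eq lower}
I(R)\le C\int_0^\infty D(r)\,\omega_R(r)\,dr .
\end{equation}

We now bound the right side. The function $D$ is integrable on $(0,1)$. On $[1,\infty)$ the function $Q$ is bounded away from $0$, so $D\le C(Q-1)^2\le CT^2$ there. Since $T(\infty)=0$ and $I(\infty)=\infty$,
\begin{equation}\label{eq upper1}
\int_0^RD(r)\,\omega_R(r)\,dr\le C+C\int_1^Rr^jT(r)^2dr=o(I(R)),\qquad R\to\infty .
\end{equation}
By \eqref{eq T}, for each $n\ge1$ the function $r^{2-\alpha}T(r)$ attains its maximum over $[n,\infty)$ at some point $R_n$. For $r\ge R=R_n$ we have $T(r)\le T(R)(R/r)^{2-\alpha}$ and $\omega_R(r)\le R^\kappa r^{1-\alpha}$. Hence
\begin{equation}\label{eq upper2}
\int_R^\infty D\,\omega_R\,dr\le CT(R)^2R^{\kappa+4-2\alpha}\int_R^\infty r^{\alpha-3}dr\le CT(R)^2R^{j+1}\le CT(R)I(R),
\end{equation}
where the last step uses the monotonicity of $T$. Along $R=R_n\to\infty$, the bounds \eqref{eq upper1} and \eqref{eq upper2} contradict \eqref{eq lower}. \qed

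\subsection{Sharpness of the hypotheses}\label{sec sharp}
Here and in Section \ref{sec main} we use the following facts from \cite[Chapters 3 and 5]{Bon92} on variables with hyperbolically completely monotone (HCM) densities. This class contains the gamma variables. It is closed under scaling, independent products, and powers with exponent of absolute value at least one. Every HCM variable is a GGC, and a weak limit of GGCs is a GGC.

We also use that
\begin{equation}\label{eq mixture}
\text{if $V$ is a GGC, then $\sqrt V\,N$ is self-decomposable.}
\end{equation}
Indeed, for $c\in(0,1)$ we have $V\elaw c^2V'+V''$ with $V'\elaw V$ and $V''\ge0$ independent. So $\phi(z)=\EE e^{-|z|^2V/2}$ equals $\phi(cz)$ times the characteristic function of $\sqrt{V''}\,N$.

\begin{remark}
\emph{For every $d$ and every $\alpha\in(1,2)$, Theorem \ref{thm general} fails with $O(|x|^2)$ in \eqref{eq local}.} Let $a=\alpha/2$ and $V=\frac12\GG_{1+d/\alpha}^{1/a}$. This variable is HCM, so $\sqrt V\,N$ is self-decomposable. The density of $\sqrt V\,N$ is $f(x)=f(0)\,\EE\exp(-|x|^2\GG_1^{-1/a})$.

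Let $Z$ be positive stable with $\EE e^{-\lambda Z}=e^{-\lambda^a}$. Then $\PP(\GG_1/Z>y)=e^{-y^a}$, that is, $\GG_1^{1/a}\elaw\GG_1/Z$. Hence
\[
f(x)=f(0)\,\EE\exp\bigl(-|x|^\alpha\GG_1^{-a}\bigr)
\]
is completely monotone in $|x|^\alpha$, with $b=f(0)\Gamma(1-a)$ and $W=\GG_{1-a}^{-1/2}$. As $1/2<a<1$,
\[
T(r)\le C\int_0^\infty y^{-a}\min\bigl(1,(r^2y)^{-a}\bigr)\,dy=Cr^{\alpha-2}.
\]
By \eqref{eq remainder}, $f(x)=f(0)-b|x|^\alpha+O(|x|^2)$.
\end{remark}

\begin{remark}
\emph{For $d=1$ and $\alpha>1$ close to $1$, some symmetric self-decomposable density satisfies \eqref{eq local} with $b>0$.} Let $L=1+\alpha$ and $\lambda\in[0,1]$. Consider the symmetric law with no Gaussian part and L\'evy density
\[
\frac L{2|x|}\Bigl(\lambda\mathbf 1_{\{|x|<1\}}+(1-\lambda)e^{-|x|}\Bigr).
\]
It is self-decomposable because the bracket is nonincreasing in $|x|$ \cite[Corollary 15.11]{Sat99}. Its characteristic function is $K_\lambda|z|^{-L}Q_\lambda(|z|)$, where $K_\lambda>0$ and
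\[
Q_\lambda(r)=e^{\lambda L\Ci(r)}(1+r^{-2})^{-(1-\lambda)L/2},\qquad \Ci(r)=-\int_r^\infty\frac{\cos t}t\,dt .
\]
We have $|Q_\lambda(r)-1|\le C\min(1,1/r)$ uniformly in $\lambda$. By Fourier inversion and dominated convergence, the density $f_\lambda$ satisfies
\[
f_\lambda(0)-f_\lambda(x)=b_\lambda|x|^\alpha+\frac{K_\lambda}{2\pi}\,m(\lambda)\,x^2+o(x^2),\qquad m(\lambda)=\int_0^\infty(Q_\lambda(r)-1)\,r^{1-\alpha}dr,
\]
with $b_\lambda>0$. The function $m$ is continuous, and $m(0)<0$. The Mellin transform of $\Ci$ gives
\[
m(1)=\frac{L\,\Gamma(2-\alpha)\cos(\pi\alpha/2)}{2-\alpha}+\int_0^\infty\bigl(e^{L\Ci(r)}-1-L\Ci(r)\bigr)r^{1-\alpha}dr .
\]
As $\alpha\downarrow1$ the first term tends to $0$, while the second has a positive lower limit by Fatou's lemma. So $m$ has a zero in $(0,1)$ when $\alpha$ is close to $1$.
\end{remark}

\section{Proof of Theorem \ref{thm main}}\label{sec main}

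The implication (iii)$\Rightarrow$(ii) is \eqref{eq mixture}, and (ii)$\Rightarrow$(i) holds for every law.

\subsection{Proof of (iv)$\Rightarrow$(iii)}
Put $a=\alpha/2$, $s=(d-\delta)/\alpha$ and $t=\beta-s>0$. Polar coordinates give
\[
|X|^2\elaw\GG_s^{1/a}\,\GG_t^{-1/a},\qquad |N|^2\elaw2\GG_{d/2}.
\]
Both $X$ and $N$ are invariant under orthogonal maps. So it suffices to find a GGC $V$ with $|X|^2\elaw2\GG_{d/2}V$. If $\delta=0$ and $\alpha=2$, the HCM variable $V=1/(2\GG_t)$ works. In the other cases of (iv), the standing assumption gives $\alpha\le1$, that is, $a\le1/2$.

We use the following result of Bosch and Simon \cite[Lemma 1]{BS16}, which rests on Bondesson's theorem on products of GGCs \cite{Bon15}:
\begin{equation}\label{eq BS}
\GG_u\,\BB_{u_1,v_1}\cdots\BB_{u_n,v_n}\ \text{ is HCM whenever }\ u<\min_iu_i .
\end{equation}

Say that a positive variable $Y$ has \emph{profile} $\ell$ if $-\log Y$ is infinitely divisible, with no Gaussian part and with L\'evy measure $\ell(x)x^{-1}(1-e^{-x})^{-1}\mathbf 1_{\{x>0\}}dx$. The profile determines the law of $Y$ up to a scale factor, and profiles add under independent products. By Malmsten's formula (see \cite{BS16}), $\GG_u$ has profile $e^{-ux}$ and $\BB_{u,v}$ has profile $e^{-ux}-e^{-(u+v)x}$.

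Let $m=as=(d-\delta)/2$. A change of variable shows that $\GG_s^{1/a}$ has profile
\[
e^{-mx}\,\frac{1-e^{-x}}{1-e^{-ax}}=e^{-mx}+e^{-(m+a)x}+\sum_{n\ge0}\Bigl(e^{-(m+(n+2)a)x}-e^{-(m+1+na)x}\Bigr).
\]
The $n$th term of the series is the profile of $B_n:=\BB_{m+(n+2)a,\,1-2a}$. Take the $B_n$ independent. The variances of the $\log B_n$ sum to at most the variance of $\log\GG_s^{1/a}$. So the product $\Pi=\prod_{n\ge0}B_ne^{-\EE\log B_n}$ converges almost surely, and its profile is the series. Hence, for a constant $C_1>0$,
\[
\GG_s^{1/a}\elaw C_1\,\GG_m\,\GG_{m+a}\,\Pi .
\]
If $\delta=0$, then $m=d/2$, and we take
\[
V=\tfrac12C_1\,\GG_{m+a}\,\Pi\,\GG_t^{-1/a}.
\]
If $\delta\ge\alpha$, then $\GG_{m+a}\elaw\GG_{d/2}\,\BB_{m+a,(\delta-\alpha)/2}$, and we take
\[
V=\tfrac12C_1\,\GG_m\,\BB_{m+a,(\delta-\alpha)/2}\,\Pi\,\GG_t^{-1/a}.
\]
In both cases, replacing $\Pi$ by a partial product gives an HCM variable, by \eqref{eq BS} and the closure properties in Section \ref{sec sharp}. Passing to the limit shows that $V$ is a GGC.

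\subsection{Proof of (i)$\Rightarrow$(iv)}
This part does not use the assumption $\min(\alpha,\delta)\le1$. If (iv) fails, we are in one of three cases.

\smallskip
\textbf{Case 1: $\delta=0$ and $1<\alpha<2$.} Apply Theorem \ref{thm general} with $h(u)=C_0(1+u)^{-\beta}$.

\smallskip
\textbf{Case 2: $\delta=0$ and $\alpha>2$.} We argue as in \cite{Wan26}. If $X$ were infinitely divisible, its characteristic function $\phi$ would be positive. Since $f$ is bounded and continuous, $\phi$ would then be integrable, and
\[
f(0)-f(x)=(2\pi)^{-d}\int\bigl(1-\cos\langle x,z\rangle\bigr)\phi(z)\,dz .
\]
By Fatou's lemma, $(f(0)-f(x))/|x|^2$ would have a positive lower limit as $x\to0$ along a ray. But $f(0)-f(x)=O(|x|^\alpha)$.

\smallskip
\textbf{Case 3: $\delta\ne0$ and $\delta<\alpha$.} We show that \eqref{eq dec} holds for no $c\in(0,1)$, whatever the law $\mu$ of $X_c$. Suppose that it holds, and let $f_c(x)=c^{-d}f(x/c)$. For almost every $x$,
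\begin{equation}\label{eq conv}
f(x)-\mu(\{0\})f_c(x)=\int_{y\ne0}f_c(x-y)\,\mu(dy).
\end{equation}
As $f\ne f_c$, the measure $\mu$ is not concentrated at $0$. The function $f_c$ is positive and continuous away from $0$. By Fatou's lemma, the right side of \eqref{eq conv} thus has a positive lower limit as $x\to0$. It remains to see that the left side tends to $0$. This is clear if $\delta<0$.

Let $0<\delta<\alpha$. Then
\[
\frac{\PP(|X|\le r)}{\PP(|cX|\le r)}=\int\frac{\PP(|cX+y|\le r)}{\PP(|cX|\le r)}\,\mu(dy).
\]
The integrand is at most $1$ because $f_c$ is radially decreasing. For fixed $y\ne0$ it is $O(r^\delta)$ as $r\downarrow0$. The left side tends to $c^{d-\delta}$, so $\mu(\{0\})=c^{d-\delta}$ by dominated convergence. The left side of \eqref{eq conv} is therefore
\[
C_0|x|^{-\delta}\Bigl[(1+|x|^\alpha)^{-\beta}-(1+|x/c|^\alpha)^{-\beta}\Bigr]=O(|x|^{\alpha-\delta}),
\]
which tends to $0$. \qed

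\begin{remark}\label{rem range}
In the range $1<\alpha\le\delta<d$, no criterion independent of $\beta$ is possible. As $\beta\to\infty$, the vector $\beta^{1/\alpha}X$ converges in law to a non-Gaussian vector with density proportional to $|x|^{-\delta}e^{-|x|^\alpha}$. The tails of this limit are too light for infinite divisibility \cite[Theorem 26.1]{Sat99}. Hence $X$ is not infinitely divisible for large $\beta$.

On the other hand, take $d=3$, $\alpha=\delta=2$ and $\beta=1$. Then $\phi(z)=(1-e^{-|z|})/|z|$, and
\[
\frac{\phi(z)}{\phi(cz)}=\exp\int_c^1\bigl(J(u|z|)-1\bigr)\frac{du}u,\qquad J(r)=\frac r{e^r-1}.
\]
The inverse Fourier transform of $J(|z|)$ on $\RR^3$ is $-\chi'(|x|)/(2\pi|x|)$, where
\[
\chi(y)=\frac1\pi\int_0^\infty J(r)\cos(ry)\,dr=\frac1{2\pi}\Bigl(\frac1{y^2}-\frac{\pi^2}{\sinh^2\pi y}\Bigr).
\]
It is positive by Lazarevi\'c's inequality $\sinh^3y>y^3\cosh y$. So $\phi(z)/\phi(cz)$ is a compound Poisson characteristic function, and this $X$ is self-decomposable.
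\end{remark}

\section{Proof of Lemma \ref{lem stable}}\label{sec lemma}

\subsection{Proof of (i)}
Let $a=\alpha/2$. Let $Z$ be positive stable with $\EE e^{-\lambda Z}=e^{-\lambda^a}$, and let $\zeta$ be its density. This density is bounded, and its series expansion \cite[Section XVII.6]{Fel71} gives
\[
\zeta(y)=\frac a{\Gamma(1-a)}\,y^{-1-a}\bigl(1+O(y^{-a})\bigr),\qquad y\to\infty .
\]
So $\PP(Z>y)\asymp\min(1,y^{-a})$, and the function $q_0(r)=a^{-1}\Gamma(1-a)\,r^{2+\alpha}\zeta(r^2)$ satisfies $|q_0-1|\le C\tau$.

Comparing Laplace transforms shows that $a^{-1}\Gamma(1-a)\,y\zeta(y)$ is the convolution of $\zeta$ with $y^{-a}$. The substitution $y=r^2$ then gives
\[
\int_0^v(1-q_0(r))\,r^{1-\alpha}dr=\frac12\int_0^{v^2}\PP(Z>v^2-y)\,y^{-a}\,dy\asymp v^{2-\alpha}\tau(v).
\]
For the lower bound we used $\PP(Z>v^2-y)\ge\PP(Z>v^2)$. For the upper bound we used that this probability is at most $1$ and at most $C(v^2-y)^{-a}$. Thus (i) holds for $q_0$.

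Now $p_\alpha(z)=\int_0^\infty(4\pi y)^{-d/2}e^{-|z|^2/(4y)}\zeta(y)\,dy$ is positive and continuous. Substituting $u=|z|^2/(4y)$, we get $p_\alpha(z)=k|z|^{-d-\alpha}q(|z|)$ with $k>0$ and
\[
q(r)=\EE\,q_0(r/Y),\qquad Y=2\,\GG_{(d+\alpha)/2}^{1/2}.
\]
Since $\min(1,y^\alpha)\tau(r)\le\tau(r/y)\le\max(1,y^\alpha)\tau(r)$, we have $\EE\,\tau(r/Y)\asymp\tau(r)$. Both estimates therefore pass from $q_0$ to $q$.

\subsection{Proof of (ii)}
We have $\log q(r)=(1+\alpha)\log r+O(1)$ near $0$ and $\log q(r)=O(r^{-\alpha})$ at infinity. So $\log q$ is integrable.

Put $\kappa=\alpha-1$ and $\gamma=\kappa/\alpha$, and let $S$ have density $p_\alpha$. The formula of Chambers, Mallows and Stuck \cite{CMS76} states that
\[
|S|\elaw A(\Theta)\,\GG_1^{\gamma},\qquad A(\theta)=\frac{\sin\alpha\theta}{(\cos\theta)^{1/\alpha}(\cos\kappa\theta)^{\gamma}},
\]
with $\Theta$ uniform on $(0,\pi/2)$. Writing $\GG_1\elaw U\GG_2$ with $U$ uniform on $(0,1)$, we obtain
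\begin{equation}\label{eq free}
|S|\elaw S_*\,\GG_2^\gamma,\qquad S_*:=A(\Theta)\,U^\gamma .
\end{equation}
This is the factorization of Hasebe and Kuznetsov \cite[Corollary 1.5]{HK14}, in which $S_*$ is the modulus of a symmetric free stable variable. A parametrization of its density is due to Biane \cite[Appendix]{BP99}. We derive what we need directly.

For $\theta\in(0,\pi/2)$, write $u=\tan\theta$ and $v=\tan\kappa\theta$, so that $\cot\alpha\theta=(1-uv)/(u+v)$. Then
\[
\frac{A'}A=\alpha\cot\alpha\theta+\frac{u+\kappa^2v}\alpha=\frac{\alpha^2+(u-\kappa v)^2}{\alpha(u+v)}>0 .
\]
So $A$ is an increasing bijection from $(0,\pi/2)$ onto $(0,\infty)$. The function $H(\theta)=(\cos\theta)^{\alpha/\kappa}(\sin\alpha\theta)^{-1/\kappa}$ vanishes at $\pi/2$, and
\[
H'=-\frac H\gamma\,(\tan\theta+\cot\alpha\theta)=-\frac H\gamma\,\frac{\cos\kappa\theta}{\cos\theta\,\sin\alpha\theta}=-\frac1\gamma A^{-1/\gamma}.
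\]
Hence the density $p_*$ of $S_*$ at $x=A(\theta)$ is
\[
p_*(x)=\frac2\pi\int_\theta^{\pi/2}\frac1\gamma\,x^{1/\gamma-1}A(t)^{-1/\gamma}\,dt=\frac2\pi\,A(\theta)^{1/\kappa}H(\theta).
\]
Equivalently, $p_*(x)=\frac2\pi\sin(\pi\alpha/2)\,x^{-1-\alpha}q_*(x)$, where
\begin{equation}\label{eq qstar}
q_*(A(\theta))=\frac{(\sin\alpha\theta)^{1+\alpha}}{\sin(\pi\alpha/2)\,(\cos\kappa\theta)^\alpha}.
\end{equation}
Since $\cos(\pi\kappa/2)=\sin(\pi\alpha/2)>0$, the function $q_*$ is bounded and
\[
\log q_*(x)=O(\pi/2-\theta)=O(x^{-\alpha}),\qquad x\to\infty .
\]
Also $\log q_*(x)=O(|\log x|)$ as $x\to0$. So $\log q_*$ is integrable, and we may integrate by parts without boundary terms. By \eqref{eq qstar},
\[
\int_0^\infty\log q_*(x)\,dx=-\alpha\int_0^{\pi/2}A(\theta)\bigl[(1+\alpha)\cot\alpha\theta+\kappa v\bigr]d\theta .
\]
Let $P(\theta)=(\cos\theta/\cos\kappa\theta)^\gamma$. Then $A=(u+v)P\cos\kappa\theta$, and so
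\begin{equation}\label{eq int1}
\int_0^\infty\log q_*(x)\,dx=\alpha\int_0^{\pi/2}\bigl[2uv-1-\alpha-\kappa v^2\bigr]P\cos\kappa\theta\,d\theta .
\end{equation}
From $P'=-\gamma(u-\kappa v)P$ we get
\[
(P\sin\kappa\theta)'=\gamma\bigl[\alpha-uv+\kappa v^2\bigr]P\cos\kappa\theta .
\]
This has integral zero, because $P\sin\kappa\theta$ vanishes at $0$ and at $\pi/2$. We may therefore add $2[\alpha-uv+\kappa v^2]$ to the bracket in \eqref{eq int1}, which becomes $\kappa(1+v^2)$. This proves
\begin{equation}\label{eq key}
\int_0^\infty\log q_*(x)\,dx=\alpha(\alpha-1)\int_0^{\pi/2}\frac{P(\theta)}{\cos\kappa\theta}\,d\theta>0 .
\end{equation}

Finally, by \eqref{eq free}, $q(r)$ is proportional to $\EE\bigl[\GG_2^{\kappa}\,q_*(r/\GG_2^\gamma)\bigr]$, where both occurrences of $\GG_2$ denote the same variable. Since $q(\infty)=q_*(\infty)=1$, this means that $q(r)=\EE\,q_*(r/\GG_{1+\alpha}^\gamma)$. Jensen's inequality and \eqref{eq key} give
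\[
\int_0^\infty\log q(r)\,dr\ge\EE\bigl[\GG_{1+\alpha}^\gamma\bigr]\int_0^\infty\log q_*(x)\,dx>0 ,
\]
which completes the proof. \qed

\section{Proof of Corollary \ref{cor}}\label{sec cor}

(i) The variable $\xi\,(\GG_s/\GG_t)^p$ has the density \eqref{eq density} with $d=1$, $\alpha=1/p$, $\beta=s+t$ and $\delta=1-s/p$. The condition $\alpha\le\delta$ reads $p\ge s+1$, and $\delta=0$ reads $p=s$. The claim is then Theorem \ref{thm main}.

(ii) Normalize the process to have characteristic exponent $|z|^\alpha$, and let $T_y$ be the hitting time of $y\ne0$. By \cite[formula (5.12)]{YYY09}, the characteristic function of $|y|\,\cC_\alpha$ is $\phi(z)=\EE e^{-|z|^\alpha T_y}$. Suppose that $T_y\elaw cT_y'+R$ as in \eqref{eq dec}, with $R$ infinitely divisible. Comparing the left endpoints of the supports gives $R\ge0$. Then
\[
\phi(z)=\phi(c^{1/\alpha}z)\,\EE e^{-|z|^\alpha R},
\]
and the last factor is an infinitely divisible characteristic function by subordination \cite[Theorem 30.1]{Sat99}. So $\cC_\alpha$ would be semi-selfdecomposable, contrary to Theorem \ref{thm main}. \qed

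\end{document}
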